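\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\bf Global Stability of Queueing Networks:\\ A Computable Index and an Inapproximable Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Keywords:} Global stability, rate stability, fluid models, computability.}

\begin{abstract}
For queueing networks with two stations, one computable number tells whether the fluid model is stable under all non-idling policies, and it also gives the largest safe arrival rate. We determine how much of this theory extends to an arbitrary number $J$ of stations.

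We define an index $\kappa$ for Markovian multiclass networks. The fluid model is globally stable if and only if $\kappa<1$, and the stochastic network is globally rate stable if and only if $\kappa\le1$. The index can be computed to any accuracy by solving linear programs, and the parameters with $\kappa=1$ form a closed set of measure zero. For all other parameters, positive recurrence under every stationary non-idling policy is equivalent to fluid stability and can be decided by an algorithm.

The largest safe arrival rate, in contrast, cannot even be approximated. Every load below $1/J$ is safe. We prove that, for an absolute constant $C$ and every $J>C$, no algorithm distinguishes networks that are globally rate stable at every load below one from networks that can be made transient at load $C/J$. For positive recurrence the same holds with $C/J$ replaced by any computable threshold of larger order.
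\end{abstract}

\section{Introduction}

The examples of Lu and Kumar~\cite{LK} and of Rybko and Stolyar~\cite{RS} showed that a queueing network can be unstable although every station has spare capacity and no server idles in the presence of work. They raised the problem of \emph{global stability}: for which parameters is a network stable under every non-idling policy? Dai~\cite{Dai95}, Stolyar~\cite{Sto} and Chen~\cite{Chen} reduced one direction to a deterministic question. Stability of the fluid model implies positive recurrence, and weak stability of the fluid model implies rate stability. Instability criteria were given by Dai~\cite{Dai96}, Meyn~\cite{Meyn} and Puhalskii and Rybko~\cite{PR}. For a single fixed policy the converse can fail~\cite{Bra,DHV04}.

For two stations the fluid problem was solved. Bertsimas, Gamarnik and Tsitsiklis~\cite{BGT} characterized global fluid stability by a linear program. For networks with fixed routes, Dai and Vande Vate~\cite{DV} found an explicit quantity $\rho^*$ such that stability is equivalent to $\rho^*<1$ and weak stability to $\rho^*\le1$. Gamarnik and Hasenbein~\cite{GH} then proved that $\rho^*\le 1$ is also necessary for global rate stability of the stochastic network. Their proof needs a finite decomposition property of fluid trajectories, which they established for two stations. They asked whether their converse holds for more stations, and whether global positive recurrence is equivalent to global fluid stability.

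With three stations the known methods cease to be exact. Dai, Hasenbein and Vande Vate~\cite{DHV99} gave an example in which the global stability region is not monotone in the service times, is not determined by the static priority policies, and is not described by the linear program of~\cite{BGT}. Sufficient conditions are available for any number of stations~\cite{BGT,DM}. Zhao, Gurvich and Hasenbein~\cite{ZGH} recently obtained such conditions for queue-ratio policies, and they note that a complete characterization beyond two stations is still missing. On the negative side, Gamarnik~\cite{Gam} and Gamarnik and Katz~\cite{GK} proved that stability under a \emph{given} priority-type policy is undecidable for certain deterministic networks. Those results depend on the prescribed policy and do not concern global stability.

We prove two theorems. The first supplies an exact criterion for any number of stations. Multiply all arrival rates and all routing probabilities by a common factor $g$. We show that the fluid model passes from stability to linear growth at a single value of $g$, and we call its reciprocal $\kappa$. This index separates the stable from the unstable networks exactly as $\rho^*$ does, and it is computable. For exponential primitives this answers the first question of~\cite{GH}, and it answers the second outside a closed null set of parameters. The main tool is a complete system of finite certificates of instability, which replaces the finite decomposition property.

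The second theorem shows that the quantitative side of the two-station theory does not extend. If every station has load below $1/J$, the network is globally stable for an elementary reason. We prove that no terminating test for global rate stability improves on this guarantee by more than a constant factor, whatever its running time. The two theorems are compatible because $\kappa$ can equal one on an entire interval of arrival rates. This is also why we scale the routing probabilities together with the arrival rates.

Several ingredients come from earlier work. Giving surplus fluid low priority is an idea from~\cite{GH}. The workload functions of Section~\ref{sec:ring} are of the kind used in~\cite{DW}. We use Moore's affine encoding of Turing machines~\cite{Moore} together with Hooper's theorem~\cite{Hooper}, as in~\cite{BBKT}, and a reward followed by a restart, as in~\cite{BT}.

Section~\ref{sec:prelim} describes the models. Section~\ref{sec:main} states the results and their consequences, and Section~\ref{sec:proofs} contains the proofs.

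\section{Preliminaries -- Model Description and Assumptions}\label{sec:prelim}

\subsection{Stochastic multiclass queueing networks}

A network $\cN$ has $J$ single-server stations and $K$ classes. Each class belongs to one station, and we write $k\in j$ if class $k$ belongs to station $j$. Jobs arrive to class $k$ in a Poisson stream of rate $\alpha_k\ge0$ and have exponential service times of rate $\mu_k>0$. After service a job joins class $l$ with probability $P_{kl}$, and with the remaining probability it leaves. All primitives are independent. We assume that $P$ has spectral radius below one and that every entry of $\lambda=(I-P^{\mathsf T})^{-1}\alpha$ is positive. The triple $(\alpha,P,\mu)$ is the \emph{data} of the network. A network is \emph{multitype} if its classes form disjoint deterministic routes, with arrivals only to the first class of each route.

Station $j$ has load $\rho_j=\sum_{k\in j}\lambda_k/\mu_k$, and the \emph{load} of the network is $\max_j\rho_j$. The network \emph{at load $\rho$} is obtained by multiplying $\alpha$ by the scalar that makes the load equal to $\rho$. We put $\bmu=\max_k\mu_k$. The norm $|x|$ is the $\ell^1$ norm, and vector inequalities hold coordinatewise.

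Let $Z(t)$ be the vector of queue lengths. Under a \emph{non-idling policy}, each nonempty station serves one of its nonempty classes. Preemption is allowed, and the choice may depend on the past and on the clock. The policy is \emph{stationary} if the choice depends only on $Z(t)$.

\begin{defi}
The network is \emph{globally stable} if, under every stationary non-idling policy, it empties in finite expected time from every state. It is \emph{globally rate stable} if $Z(t)/t\to0$ almost surely, for every non-idling policy and every initial state.
\end{defi}

\subsection{Fluid model}

Put $B=(I-P^{\mathsf T})\operatorname{diag}(\mu)$. An \emph{allocation} is a nondecreasing Lipschitz function $T$ with values in $\R^K$ such that $\sum_{k\in j}\dot T_k\le1$ almost everywhere, for every $j$. Station $j$ is \emph{full} when equality holds. A \emph{fluid solution} on a time interval is a pair $(Q,T)$ such that $Q\ge0$,
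\begin{equation}\label{eq:fluid}
Q(t)-Q(s)=\alpha(t-s)-B\,(T(t)-T(s))\qquad (s\le t),
\end{equation}
and every station is full at almost every time at which it holds fluid.

These conditions make sense for any nonnegative matrix $P$. We allow such matrices in all statements about fluid models, and we then read $P_{kl}$ as the amount of class $l$ created by serving one unit of class $k$. Solutions can be shifted, concatenated and rescaled by $Q\mapsto cQ(\cdot/c)$. They are uniformly Lipschitz, and no coordinate decreases faster than $\bmu$. A locally uniform limit of solutions is a solution. We refer to the resulting Arzel\`a--Ascoli argument as compactness.

\begin{defi}
The fluid model is \emph{stable} if there is a time after which every solution with $|Q(0)|\le1$ vanishes. It is \emph{weakly stable} if $Q(0)=0$ implies $Q\equiv0$.
\end{defi}

By rescaling, stability implies weak stability.

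It is convenient to be able to discard fluid. A \emph{plan} is a pair $(q,T)$ that satisfies the conditions for a solution, except that ``$=$'' in~\eqref{eq:fluid} is replaced by ``$\le$''. In particular, $q$ may jump downward. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:plan}
For every plan $(q,T)$ and every $x\ge q(0)$ there is a fluid solution with $Q(0)=x$ and $Q\ge q$.
\end{lemma}

Since extra arrivals can be discarded, a fluid model that is not stable, or not weakly stable, remains so when $\alpha$ increases.

\subsection{The connections between stochastic and fluid networks}

\begin{theorem}[Dai~\cite{Dai95}, Stolyar~\cite{Sto}, Chen~\cite{Chen}]\label{thm:known}
If the fluid model is stable, the network is globally stable. If the fluid model is weakly stable, the network is globally rate stable.
\end{theorem}

Suppose that $\sum_j\rho_j<1$. Then the total remaining work in a nonempty fluid network decreases at rate at least $1-\sum_j\rho_j$. Hence every network is globally stable at every load below $1/J$.

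\section{Main Results}\label{sec:main}

For $g>0$ let $\cN_g$ be the fluid model with data $(g\alpha,gP,\mu)$.

\begin{defi}
The \emph{index} of $\cN$ is $\kappa=1/g^*$, where $g^*=\sup\{g>0:\cN_g\text{ is stable}\}$.
\end{defi}

If $P=0$, the index is the load. In a multitype network, a change of units identifies $\cN_g$ with the network in which the mean service time of the $i$-th step of every route is multiplied by $g^i$.

\begin{theorem}\label{thm:index}
For every network, $0<\kappa<\infty$ and the following hold.
\begin{enumerate}
\item[(a)] The fluid model is stable if and only if $\kappa<1$. In this case the network is globally stable.
\item[(b)] Weak stability of the fluid model, global rate stability of the network, and the inequality $\kappa\le1$ are equivalent.
\item[(c)] If $\kappa>1$, the network is not globally stable, and from every initial state some non-idling policy gives $\liminf_{t\to\infty}|Z(t)|/t>0$ almost surely.
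\item[(d)] There is an algorithm that, given rational data and a rational $\eps>0$, returns $\kappa$ with error at most $\eps$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{cor:generic}
Fix the assignment of classes to stations and the positions of the nonzero entries of $\alpha$ and $P$. The data with $\kappa=1$ form a relatively closed set of Lebesgue measure zero. For a multitype network with fixed routes and arrival rates, the same is true of the vectors of mean service times with $\kappa=1$.

Whenever $\kappa\neq1$, global stability, global rate stability, fluid stability and weak fluid stability are all equivalent. One algorithm decides them for all such rational data.
\end{coro}

We now ask at which load a network stops being stable. Call a network
\begin{itemize}
\item \emph{safe} if $\kappa<1$ at every load below one;
\item \emph{weakly safe} if $\kappa\le1$ at every load below one;
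\item \emph{$\eps$-fragile} if $\kappa>1$ at load $\eps$, and hence at every larger load.
\end{itemize}
Theorem~\ref{thm:index} gives each of these properties its stochastic meaning. An algorithm \emph{separates} two families of networks if it halts on every network with rational data and an admissible number of stations, answers yes on the first family, and answers no on the second.

\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for every $J>C$, no algorithm separates the weakly safe networks with at most $J$ stations from the $(C/J)$-fragile ones.
\item[(b)] Let $\eps_J\in(0,1)$ be a computable rational sequence with $J\eps_J\to\infty$. No algorithm separates the safe networks from the networks that are $\eps_J$-fragile, where $J$ is their number of stations.
\end{enumerate}
\end{theorem}

Both parts concern networks in which a job visits each class at most once. Since no network is fragile below load $1/J$, the order $1/J$ is optimal.

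The \emph{critical load} $\rho_c$ is the supremum of the loads at which the network is globally rate stable. It lies in $[1/J,1]$. The next corollary is immediate from Theorem~\ref{thm:gap}(a).

\begin{coro}
Let $J>C$, and consider networks with at most $J$ stations. No algorithm always returns a number $\hat\rho$ with $\hat\rho\le\rho_c<(J/C)\hat\rho$. Every decidable sufficient condition for global rate stability fails at load $C/J$ for some network with $\rho_c=1$.
\end{coro}

The simplest case of our construction shows how scaling the arrival rates differs from scaling by $g$.

\begin{coro}\label{cor:flat}
For every $N>8$ there is a network with $3N$ stations such that $\kappa=1$ at every load in $[8/N,1)$. At all these loads its fluid model is weakly stable but not stable.
\end{coro}

\section{Proofs of Main Results}\label{sec:proofs}

Sections~\ref{sec:gain}--\ref{sec:pfindex} prove Theorem~\ref{thm:index}. Sections~\ref{sec:growth}--\ref{sec:pfgap} prove Theorem~\ref{thm:gap}.

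\subsection{The critical value of $g$}\label{sec:gain}

\begin{lemma}\label{lem:past}
Suppose that a fluid model is weakly stable and that every bounded solution on $(-\infty,0]$ has $Q(0)=0$. Then the model is stable.
\end{lemma}

\begin{proof}
By compactness and rescaling there is an $L$ such that, for every $M>0$,
\begin{equation}\label{eq:halve}
|Q|\le M\text{ on }[t-LM,t]\quad\Longrightarrow\quad |Q(t)|\le M/2 .
\end{equation}
There is also an $M$ such that $|Q(0)|\le1$ implies $\sup|Q|\le M$. Otherwise, after rescaling, there would be solutions with $|Q(0)|\to0$ that reach norm one. By~\eqref{eq:halve} they first do so before time $L$, and a limit of them contradicts weak stability.

Now~\eqref{eq:halve} gives $|Q|\le M/2$ after time $LM$, then $|Q|\le M/4$ after a further time $LM/2$, and so on. Hence $Q=0$ after time $2LM$.
\end{proof}

\begin{lemma}\label{lem:tilt}
If $0<g<g'$ and $\cN_{g'}$ is weakly stable, then $\cN_g$ is stable.
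\end{lemma}

\begin{proof}
A solution of $\cN_g$ is a plan for $\cN_{g'}$, so $\cN_g$ is weakly stable. By Lemma~\ref{lem:past} it suffices to rule out a bounded solution $(Q,T)$ of $\cN_g$ on $(-\infty,0]$ with $Q(0)\ne0$. From such a solution we construct a nonzero plan for $\cN_{g'}$ that starts at zero. By Lemma~\ref{lem:plan} this is a contradiction. Put $1+\eps=g'/g$.

Suppose first that some class, at station $j$, stays positive on arbitrarily long intervals. Average $\dot T$ over these intervals and pass to a limit. We obtain constant rates $v$ that make station $j$ full and balance inflow and outflow in every class of $\cN_g$. In $\cN_{g'}$ the same rates leave class $k$ a surplus of $\eps\mu_kv_k$ per unit time. Keeping the surplus at station $j$ and discarding it elsewhere gives the required plan.

In the remaining case, every excursion of every $Q_k$ from zero has length at most some $\Delta>0$. Let $h(t)=e^{\beta t}$, where $e^{\beta\Delta}=1+\eps$. Let $I_k$ and $D_k$ be the cumulative inflow and outflow of class $k$, and put
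\[
F_k(s,t)=\int_s^t h\,\big((1+\eps)\,dI_k-dD_k\big).
\]
Define $q_k(t)=F_k(\sigma,t)$, where $\sigma$ is the last zero of $Q_k$ at or before $t$. On $[\sigma,t]$ we have $Q_k\le I_k(t)-I_k(\sigma)$. Integration by parts therefore gives
\[
q_k(t)\ge h(t)Q_k(t)+\big((1+\eps)h(\sigma)-h(t)\big)\big(I_k(t)-I_k(\sigma)\big)\ge h(t)Q_k(t).
\]
The same calculation shows that $F_k$ is nonnegative over each complete excursion. On the zero set of $Q_k$ we have $dI_k=dD_k$ almost everywhere, so this set also contributes a nonnegative amount. It follows that
\[
q_k(t)-q_k(s)\le F_k(s,t)\qquad(s\le t).
\]
Now use the clock $t'=h(t)/\beta\in(0,1/\beta]$ and the allocation $\int h\,dT$. Service rates are unchanged, and $q_k>0$ only when $Q_k>0$. The last inequality says that we have a plan for $\cN_{g'}$. It starts at zero because $q=O(h)$, and it ends at $q(0)\ge Q(0)\ne0$.
\end{proof}

For positive integers $L$ and $n$, let $\mathcal S(L,n)$ be the following system in nonnegative vectors $x^0,\dots,x^{Ln}$ and $v^0,\dots,v^{Ln-1}$:
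\begin{gather*}
|x^0|\le1,\qquad |x^{Ln}|\ge\tfrac12,\qquad x^{i+1}=x^i+(\alpha-Bv^i)/n,\qquad \sum_{k\in j}v^i_k\le1,\\
\text{for each $i$ and $j$, either }\sum_{k\in j}v^i_k=1\text{ or }\sum_{k\in j}x^i_k\le\bmu/n .
\end{gather*}
Its feasibility is decided by finitely many linear programs.

\begin{lemma}\label{lem:test}
A fluid model is stable if and only if some $\mathcal S(L,n)$ is infeasible. Stability is an open condition on the data.
\end{lemma}

\begin{proof}
Stability is equivalent to the existence of an $L$ for which no solution has $|Q(0)|\le1$ and $|Q(L)|\ge1/2$. Indeed, given such an $L$, the bound $|Q(0)|\le x$ implies $|Q(Lx)|\le x/2$, and iteration gives $Q(2Lx)=0$. This applies to every $x\ge|Q(0)|$. The converse is clear.

A solution with $|Q(0)|\le1$ and $|Q(L)|\ge1/2$, sampled at the times $i/n$, satisfies $\mathcal S(L,n)$. This is because a station that is not full throughout a step is empty at some time in that step. Conversely, if $\mathcal S(L,n)$ is feasible for all $n$, a subsequence of the linear interpolations converges to such a solution.

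Finally, the variables of $\mathcal S(L,n)$ are bounded and its constraints are closed. Infeasibility is therefore an open condition.
\end{proof}

\subsection{Certificates of instability}

A fluid solution may leave zero through infinitely many switches, and a group of empty stations may do the same in the middle of a trajectory. The third rule below describes such a start by a finite amount of data.

\begin{defi}
A triple $(x,y,t)\in\R_+^K\times\R_+^K\times\R_+$ is \emph{derivable} if it follows from finitely many applications of these rules.
\begin{enumerate}
\item[(L)] \emph{Linear piece.} Derive $(x,y,t)$ if there is an $s\in\R_+^K$ such that $y\le x+\alpha t-Bs$ and $\sum_{k\in j}s_k\le t$ for all $j$, with equality at every station where $x+y$ is nonzero.
\item[(C)] \emph{Composition.} From $(x,y,t)$ and $(y,z,t')$ derive $(x,z,t'')$ for any $t''\ge t+t'$.
\item[(I)] \emph{Ignition.} Let $t>0$, and let $z,u\ge0$ have disjoint supports. From $(z+u,2u,t)$ derive $(z+\bmu t\one_A,\ z+u,\ t)$, where $A$ is the support of $z$.
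\end{enumerate}
\end{defi}

Derivability is preserved when a triple is multiplied by a positive scalar. By (C) and the case $t=0$ of (L), it is also preserved when $x$ or $t$ increases or $y$ decreases.

\begin{prop}\label{prop:cert}
\begin{enumerate}
\item[(a)] If $(x,y,t)$ is derivable and $x'\ge x$, then some solution starting at $x'$ reaches a state $\ge y$ by time $t$.
\item[(b)] If $Q$ is a solution on $[s,s']$ and $0<c<1$, then $(Q(s),cQ(s'),s'-s)$ is derivable.
\end{enumerate}
Consequently, a fluid model fails to be weakly stable if and only if some $(0,y,t)$ with $y\ne0$ is derivable.
\end{prop}

\begin{proof}
(a) We use induction on the derivation. For (L), the segment from $x$ to $y$ is a plan, and Lemma~\ref{lem:plan} applies. For (C), concatenate.

For (I), start at $x'+2^{-m}u$ and apply the premise successively at the scales $2^{-m},\dots,2^{-1}$. The total time is at most $t$, so the classes in $A$ never fall below $z$. The state therefore dominates $2^{-i}(z+u)$ whenever the scale $2^{-i}$ begins, and at the end it dominates $z+u$. Let $m\to\infty$ and use compactness.

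(b) Call $[s,s']$ \emph{good} if the assertion holds for every $c<1$. By scaling and (C), a union of two adjacent good intervals is good.

Let $A$ be a set of classes that are positive throughout the interval. We use downward induction on $|A|$. Let $F$ be the closed set of times at which all classes outside $A$ vanish. Cutting the interval at the first and last points of $F$, if there are any, reduces the proof to four cases.

\emph{Case 1: $s,s'\in F$.} Every station that holds fluid at $s$ or $s'$ contains a class of $A$, so it is full throughout. Rule (L) applies. This case includes the start of the induction, when $A$ contains every class.

\emph{Case 2: $[s,s']$ does not meet $F$.} The interval can be cut into finitely many pieces, on each of which some class outside $A$ stays positive. Each piece is good by induction.

\emph{Case 3: only $s'$ belongs to $F$.} For $t<s'$ close to $s'$ we have $Q(t)\ge cQ(s')$, and $[s,t]$ is good by Case~2. Hence $[s,s']$ is good.

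\emph{Case 4: only $s$ belongs to $F$.} Put $z=Q(s)$ and $t=s'-s$. Choose times $s_m\downarrow s$ in $(s,s']$ at which $Q$ has one and the same support $A\cup U$, with $U$ disjoint from $A$. Let $u$ be one quarter of the restriction of $Q(s_1)$ to $U$. For large $m$ we have $Q(s_m)\le2z+u$, and $[s_m,s_1]$ is good by Case~2. Thus $(2z+u,2u,t)$ is derivable.

Fix $c<1$. For small $\eps>0$, scaling gives $(cz+\eps u,2\eps u,\eps t)$. Rule (I) then gives $(z,cz+\eps u,\eps t)$, provided $cz+\bmu\eps t\one_A\le z$. For large $m$ we have $cz+\eps u\ge c^2Q(s_m)$. Case~2 gives $(c^2Q(s_m),c^3Q(s'),c^2t)$. Taking also $\eps\le1-c^2$, we obtain $(z,c^3Q(s'),t)$.
\end{proof}

Once the tree of rule applications and the supports of all vectors are fixed, a derivation is a solution of a finite system of linear equations and inequalities. For rational data we can therefore search effectively for a derivation of some $(0,y,t)$ with $|y|=1$.

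\subsection{Transient paths in the stochastic network}

In this subsection $\cN$ is a stochastic network. A \emph{nearby} network has the same stations and classes, and its data lie in a neighborhood of the data of $\cN$.

We will use the following \emph{seeding} property. Given $x\in\R_+^K$, a non-idling policy can reach a state $\ge x$ in unit time, with probability bounded below uniformly in the initial state. Indeed, every class can be reached from an arrival stream. Prescribe a finite sequence of arrivals and service completions that carries the required new jobs to their classes, and give priority in turn to the class of each prescribed completion. The total event rate is bounded, so the probability that exactly these events occur is bounded below.

\begin{prop}\label{prop:track}
Let $(x,y,t)$ be derivable for $\cN$, and let $0<c<1$. There is a neighborhood of $\cN$ in which every network has the following property, for some $b>0$. For $n\ge1$ and any initial state $\ge nx$, some non-idling policy reaches a state $\ge cny$ within time $nt$ with probability $1-O(n^{-b})$, uniformly in the initial state.
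\end{prop}

\begin{proof}
We use induction on the derivation. Rule (C) is immediate, and so is rule (L) with $t=0$.

\emph{Rule (L).} In each unit time interval, reserve for class $k$ a window of length $s_k/t$. Windows at the same station are disjoint. A class has priority during its window, and otherwise the station serves any job it has. Let $S_k(\tau)=\tau s_k/t+O(1)$ be the window time of class $k$ up to time $\tau$, and let $T_k(\tau)$ be its actual service time.

Fix $\eta>0$. Represent arrivals and transitions by Poisson processes, the latter run on the clocks $T_k$. If the neighborhood is small, then with probability $1-O(1/n)$ all these processes stay within $\eta n$ of their means under the data of $\cN$ up to time $nt$. On this event
\begin{equation}\label{eq:noise}
Z(\tau)=Z(0)+\alpha\tau-BT(\tau)+O(\eta n),\qquad 0\le\tau\le nt,
\end{equation}
with constants that depend only on $\cN$. By (L) we also have $nx+\alpha\tau-BS(\tau)\ge-O(1)$.

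Let $d_k=\mu_k\max_{\tau\le nt}(S_k(\tau)-T_k(\tau))$. The difference $S_k-T_k$ increases only while $Z_k=0$. Evaluating~\eqref{eq:noise} at such times gives $d\le P^{\mathsf T}d+O(\eta n)$, and hence $d=O(\eta n)$. Thus $T\ge S-O(\eta n)$.

At a station where $y$ is nonzero, the windows use all the time. So there we also have $T_k\le S_k+O(\eta n)$, and~\eqref{eq:noise} gives $Z_k(nt)\ge ny_k-O(\eta n)$. Take $\eta$ small.

\emph{Rule (I).} Choose $\gamma\in(1+c,2)$ and apply the induction hypothesis to the premise with the constant $\gamma/2$. This provides a \emph{climb} from level $m$. It leads from a state $\ge m(z+u)$ to a state $\ge\gamma mu$ within time $mt$, and it fails with probability $O(m^{-b})$. We use the levels $cn\gamma^{-i}$, $i\ge1$. Climbing through all of them takes time at most $c_1nt$, where $c_1=c/(\gamma-1)<1$.

Fix $c_2\in(c_1,1)$, and shrink the neighborhood so that all service rates are below $\bmu/c_2$. With probability $1-O(1/n)$, no class completes more than $\bmu nt$ services in time $c_2nt$. On this event the classes in $A$ stay above $nz$, so they always meet the requirement for a climb. We abandon the procedure if they fall below $nz$.

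Choose a constant $m_0$ such that the failure probabilities at the levels $\ge m_0$ sum to at most $1/2$. A \emph{trial} consists of seeding the state $\gamma m_0u$ and then climbing from the lowest level $\ge m_0$ to the first level $\ge\sqrt n$. It takes time $O(\sqrt n)$. Apart from abandonment, it succeeds with probability bounded below.

Make up to $\lceil\log n\rceil$ trials, and after the first success climb through the remaining levels. The total failure probability is polynomially small in $n$. For large $n$ the total time is at most $c_2nt$, and the final state dominates $cn(z+u)$.
\end{proof}

\begin{prop}\label{prop:transient}
If the fluid model of $\cN$ is not weakly stable, then $\cN$ and all sufficiently nearby networks satisfy the conclusions of Theorem~\ref{thm:index}(c).
\end{prop}

\begin{proof}
Restarting a solution at its last zero, we may assume that $Q(0)=0$ and that $Q\ne0$ on some interval $(0,s_*]$. Some support recurs along times decreasing to zero. Hence there are $0<s<s'\le s_*$ with $Q(s')\ge4Q(s)$.

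Put $a=\min_{[s,s']}|Q|$, and cut $[s,s']$ into pieces of length at most $a/(8K\bmu)$. Apply Propositions~\ref{prop:cert}(b) and~\ref{prop:track} to each piece, with $c$ so close to one that the total loss is at most a factor of two. We obtain a \emph{round} that leads from any state $\ge nQ(s)$ to a state $\ge2nQ(s)$ in time $O(n)$. Each piece starts with at least $na/2$ jobs, and with probability $1-O(1/n)$ it contains at most $na/4$ service completions. So the round succeeds, and keeps at least $na/4$ jobs in the network throughout, with probability $1-O(n^{-b})$ for some $b>0$.

For a large $n_0$, the rounds at the scales $n_0,2n_0,4n_0,\dots$ all succeed with probability at least $1/2$. In that case the network never empties and $\liminf|Z(t)|/t>0$. At the start, and after any failure, use seeding to reach a state $\ge n_0Q(s)$. Almost surely one attempt succeeds forever.

It remains to find a stationary policy. Let $h(x)$ be the supremum, over non-idling policies, of the probability that the network started at $x$ never empties. Then $h(0)=0$, and $h(x)>0$ for $x\ge n_0Q(s)$. Uniformize the network and condition on the first transition. For $x\ne0$, one of the finitely many non-idling choices at $x$ makes the expected next value of $h$ at least $h(x)$. Under the stationary policy that makes these choices, $h(Z)$ stopped at zero is a bounded submartingale. The probability of never emptying is therefore at least $h(x)$.
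\end{proof}

\subsection{Proof of Theorem~\ref{thm:index} and Corollary~\ref{cor:generic}}\label{sec:pfindex}

For small $g$, the function $\sum_kQ_k/\mu_k$ decreases at rate at least $1/2$ in $\cN_g$ whenever it is positive. For large $g$, some $g\alpha_k$ exceeds $\mu_k$. Hence $0<g^*<\infty$. Lemma~\ref{lem:tilt} now shows that
\begin{equation}\label{eq:dich}
\cN_g\text{ is stable for }g<g^*,\qquad \cN_g\text{ is not weakly stable for }g>g^*.
\end{equation}
By the openness in Lemma~\ref{lem:test}, $\cN_{g^*}$ is not stable. With Theorem~\ref{thm:known} this proves~(a).

By Proposition~\ref{prop:transient} and Theorem~\ref{thm:known}, weak stability and global rate stability are equivalent, and their failure is an open condition on stochastic networks. If $\cN_1$ is not weakly stable, then neither is $\cN_g$ for $g<1$ close to one, so $g^*<1$. The converse is part of~\eqref{eq:dich}. This proves (b), and (c) follows from Proposition~\ref{prop:transient}.

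For (d), run two searches in parallel over all rational $g>0$. The first looks for an infeasible system $\mathcal S(L,n)$ for $\cN_g$. The second looks for a derivation of some $(0,y,t)$ with $|y|=1$ for $\cN_g$. Success of the first proves $g\le g^*$, and success of the second proves $g\ge g^*$. By~\eqref{eq:dich}, one of them succeeds for every rational $g\ne g^*$. Stop when the resulting bounds on $\kappa$ are within $\eps$.

For the corollary, the sets $\{\kappa<1\}$ and $\{\kappa>1\}$ are open, so $\{\kappa=1\}$ is closed. The data $(g\alpha,gP,\mu)$ have index $g\kappa$, so each such ray contains at most one point with index one. Fubini's theorem in polar coordinates gives measure zero. In the multitype case, scaling by $g$ translates the vector of logarithms of the mean service times along a fixed direction, and Fubini's theorem applies again. The remaining assertions follow from (a)--(d). \qed

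\subsection{Growth systems}\label{sec:growth}

We first encode computation in a version of von Neumann's growth model in which one of several technologies is chosen at each step. From now on $n$ denotes a dimension,
\[
\eta=\frac1{40n},
\]
and $\bar x$ is the average of the coordinates of $x\in\R^n$.

\begin{defi}
A \emph{growth system} has a finite set $\mathcal A$ of \emph{letters} and, for each letter $a$, a finite nonempty set $E_a$ of \emph{activities}. The sets $E_a$ are disjoint, and $E$ is their union. Activity $e$ has a rational input $c_e$ and a rational output $p_e$, both in $(1-\eta,1+\eta)^n$. For weights $\tau\in\R_+^{E_a}$ belonging to one letter, put $c(\tau)=\sum_e\tau_ec_e$ and $p(\tau)=\sum_e\tau_ep_e$.

A \emph{valuation} is a positively homogeneous function $V$ on $\R_+^n$ such that
\begin{equation}\label{eq:val}
(1-\eta)(\bar y-\bar x)\le V(y)-V(x)\le(1+\eta)(\bar y-\bar x)\qquad(x\le y).
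\end{equation}
The system is \emph{contracting} if, for some valuation and some $\theta\in[1/2,1)$, we have $V(p(\tau))\le\theta V(c(\tau))$ for all letters and weights. It is \emph{non-expanding} if this holds with $\theta=1$.

A \emph{chain} is a sequence of nonzero weights $\tau^0,\tau^1,\dots$, each belonging to one letter, such that $c(\tau^{m+1})\le p(\tau^m)$ and the totals $s_m=|\tau^m|$ are nondecreasing. The system is \emph{expanding} if it has a chain whose ratios $s_{m+1}/s_m$ are periodic and not all equal to one.
\end{defi}

A Turing machine is \emph{immortal} if it runs forever from some configuration, where any state and any infinite tape are allowed. Hooper~\cite{Hooper} proved that immortality is undecidable.

\begin{prop}\label{prop:growth}
\begin{enumerate}
\item[(a)] From a Turing machine $M$ and a finite input one can compute a growth system that is expanding if $M$ halts on this input, and non-expanding otherwise. The numbers $n$, $|\mathcal A|$ and $|E|$ depend only on $M$.
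\item[(b)] From $M$, its input and a second machine $H$ one can compute a growth system that is expanding if $M$ halts and $H$ is immortal, and contracting if $M$ does not halt and $H$ is not immortal.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: affine maps.} We recall the standard encoding~\cite{Moore,BBKT}. Let the tape symbols be $0,\dots,b-1$, with $0$ the blank. Encode each half of the tape by $\sum_{i\ge1}2w_i(2b)^{-i}$, where $w_1,w_2,\dots$ are its symbols read outward and the scanned symbol belongs to the right half. Encode the state by a third coordinate in $[0,1]$.

A half-tape with first symbol $w_1$ is encoded in $[2w_1/(2b),(2w_1+1)/(2b)]$. So the state and the two first symbols determine one of finitely many disjoint closed rational boxes in $[0,1]^3$. On each non-halting box, a step of the machine is a rational affine map into $[0,1]^3$. Call the resulting partial map $f$ and its domain $D$.

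An immortal configuration gives an infinite orbit of $f$. Conversely, the boxes visited by an infinite orbit determine the symbol found at the first visit to each tape cell, and hence an immortal configuration.

Extend $f$ to a Lipschitz map $F$ of the cube into itself. All Lipschitz constants below refer to the maximum norm.

\emph{Step 2: moves and rewards.} We construct a set of \emph{moves} $(y,y',w)$ with $y,y'\in[0,1]^d$ and reward $w\in[0,1]$. The moves of each letter will be the image of a box under a rational affine map. In the expanding cases there will be an infinite sequence of consecutive moves whose rewards are periodic and not all zero. In the other cases there will be a function $\psi$ such that every move satisfies
\begin{equation}\label{eq:pot}
2w+\psi(y')\le\psi(y)-\delta,
\end{equation}
with $\delta=0$ in (a) and $0<\delta\le1$ in (b). Moreover, $|\psi|$ and the Lipschitz constant of $\psi$ will be bounded by a computable rational $\Lambda\ge1$.

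For $M$, use states $(y,z)\in[0,1]^3\times[0,1]$, and let $y_0$ encode the initial configuration. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to one on the halting boxes and to zero on $D$. We can compute a rational $\Lambda_0\ge1$ that bounds the Lipschitz constants of suitable $F$ and $\chi$. There is one letter for each box, with moves
\[
\begin{array}{lll}
(y,z)\to(f(y),z/\Lambda_0)&\text{with reward }0&\text{if }y\in D,\\
(y,z)\to(y_0,1)&\text{with reward }z&\text{if $y$ is in a halting box.}
\end{array}
\]
If $M$ halts, the orbit of $(y_0,1)$ is periodic and earns a positive reward. If $M$ does not halt, put
\[
\psi_M(y,z)=2z\sup_{i\ge0}\Lambda_0^{-i}\chi(F^iy).
\]
This function is at most $2$, has Lipschitz constant at most $2\Lambda_0+2$, and vanishes at $(y_0,1)$. It therefore satisfies~\eqref{eq:pot} with $\delta=0$. These are the moves for (a).

Now let $f$, $F$ and $D$ refer to $H$, and suppose that $H$ is not immortal. By compactness there is an $L$ such that every $y$ has an iterate $F^iy\notin D$ with $i<L$. Choose a Lipschitz function $\xi$, equal to one on $D$ and supported so close to $D$ that $\prod_{i<L}\xi(F^iy)=0$ for all $y$. Then
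\[
\varphi(y)=\sum_{m=1}^L\prod_{i=0}^{m-1}\xi(F^iy)
\]
is Lipschitz and satisfies $\varphi(f(y))=\varphi(y)-1$ on $D$. For a small $\delta>0$, the function $\psi_H=\delta\varphi$ is $1$-Lipschitz and bounded by one.

For (b), a move consists of a move for $M$ and a simultaneous step of the map for $H$. It earns the reward of the former, and the letters are pairs of boxes. Take $\psi=\psi_M+\psi_H$. In both parts $\Lambda=2\Lambda_0+3$ works. The construction of the moves does not require knowledge of $\delta$.

\emph{Step 3: embedding.} Put $n=2d$, $\eps=\eta/(4n\Lambda)$ and $X(y)=(\one+\eps y,\one-\eps y)\in\R^n$. For each corner of the box of a letter, with move $(y,y',w)$, introduce an activity with
\[
c_e=X(y),\qquad p_e=X(y')+\eps^2w\one .
\]
Convex combinations of the activities of a letter correspond, by the same formulas, to its moves. Since $X\le2\cdot\one$, we have $X(y')+\eps^2w\one\ge(1+\eps^2w/2)X(y')$. An infinite sequence of moves with rewards $w_m$ therefore gives a chain with $s_{m+1}/s_m=1+\eps^2w_m/2$. This proves the claims about expansion.

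Given $\psi$, extend it to $\R^d$ by projecting onto the cube. Put $V(0)=0$ and
\[
V(x)=\bar x\,\big(1+\eps^2\psi(Y(x))\big),\qquad Y_l(x)=\frac{x_l-x_{d+l}}{2\eps\bar x}.
\]
Every partial derivative of every $Y_l$ has modulus at most $1/(\eps\bar x)$. Along coordinate lines we thus have $|n\,\partial_lV-1|\le\eps^2\Lambda+n\eps\Lambda\le\eta$ almost everywhere, so $V$ is a valuation. For each move, \eqref{eq:val} and~\eqref{eq:pot} give
\[
V\big(X(y')+\eps^2w\one\big)\le1+\eps^2\big(\psi(y')+2w\big)\le V(X(y))-\eps^2\delta .
\]
Since $V(X(y))\le2$, we may take $\theta=1-\eps^2\delta/2$.
\end{proof}

\subsection{The network of a growth system}\label{sec:ring}

Fix a growth system and an integer $N\ge4$, and put
\[
r=\frac1{200n},\qquad m_f=\frac1{16N^2}.
\]
The network is a ring of $N$ \emph{stages}, indexed modulo $N$. Stage $i$ has a \emph{regulator} $R_i$, a \emph{gate} $\Gamma_i$, and a \emph{cell} $(i,a,l)$ for each letter $a$ and each $1\le l\le n$. So there are
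\[
J=N(n|\mathcal A|+2)
\]
stations. Below, \emph{filler} means a class with mean service time one that leaves after service. There is a separate filler class for each source class and each station. The other classes are as follows.

\begin{itemize}
\item \emph{Fuel} of type $i$ arrives at rate $\alpha$, now a scalar. It visits each gate once, in the order $\Gamma_{i-1},\Gamma_i,\dots,\Gamma_{i-2}$, with mean service time $m_f$. Each unit that leaves the last gate creates one unit of every class of $R_i$.

\item The regulator $R_i$ has one class for each activity and one \emph{support} class, all with mean service time one. A unit of activity $e\in E_a$ creates, at each cell $(i,a,l)$, $r$ units of the content class $(i,e,l)$ and $\frac12-rc_{e,l}$ units of filler. A unit of support creates $\frac12$ unit of filler at each cell of stage $i+1$, and $\frac34$ unit of filler at $\Gamma_i$.

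\item \emph{Content} has mean service time $\frac12$. A unit of class $(i,e,l)$ creates $p_{e,l'}/n$ units of filler at each cell $(i+1,a',l')$, and $3/(4nr)$ units of filler at $\Gamma_i$.
\end{itemize}

The matrix just described is acyclic but not substochastic. Give each class a depth that strictly increases along routes. Divide the amounts of each class by $D^{\text{depth}}$, for a large integer $D$, and multiply its mean service time by the same number. This change of units gives a stochastic network with the same loads and an equivalent fluid model. We keep the original units in the proofs. The regulators have load $\alpha(|E|+1)$, and no other station has a larger load.

The design is as follows. The regulators can keep a cell exactly busy but cannot overload it. Cells therefore build queues only when stored content is released, and passing content around the ring amounts to running the growth system. The released content also keeps the gates busy. This lets the gates save up fuel for $N$ stages, so that an arrival rate of order $1/N$ is enough to supply the regulators.

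\begin{prop}\label{prop:ring}
\begin{enumerate}
\item[(a)] If the growth system is expanding, the network is $\big(4(|E|+1)/N\big)$-fragile.
\item[(b)] If the growth system is contracting, the network is safe.
\item[(c)] If the growth system is non-expanding, the network is weakly safe.
\end{enumerate}
\end{prop}

\subsubsection{A divergent plan}

\begin{proof}[Proof of Proposition~\ref{prop:ring}(a)]
Let $\alpha=4/N$ and take an expanding chain, with letters $a_m$. Rescale its terms so that every ratio $s_{m+1}/s_m$ is replaced by its minimum with $1+1/N$. The result is still an expanding chain.

Divide time into consecutive intervals $I_m$ of lengths $\Delta_m=s_m/r$. We describe a plan for $m\ge N$. At the start of $I_m$ it holds the following stocks:
\begin{itemize}
\item $\tau^{m-1}_e$ units of each content class $(m-1,e,l)$ with $e\in E_{a_{m-1}}$;
\item $\Delta_m$ units of support at $R_{m-1}$;
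\item at $\Gamma_{m-2}$, all the fuel of each type $i$ that has arrived since the start of the latest interval $I_{m'}$ with $m'<m$ and $m'\equiv i$.
\end{itemize}
We take these stocks as the initial state when $m=N$. All fluid not mentioned below is discarded.

\emph{Release.} Each cell $(m-1,a_{m-1},l)$ serves its content at full rate and in constant proportions. This takes time $s_{m-1}/2\le\Delta_m$. At constant rates it delivers $p_l(\tau^{m-1})\ge c_l(\tau^m)$ units of filler to cell $(m,a_m,l)$, and $\frac34\Delta_{m-1}$ units to $\Gamma_{m-1}$.

\emph{Regulators.} Throughout $I_m$, the regulator $R_{m-1}$ serves support at rate one, and $R_m$ serves each $e\in E_{a_m}$ at rate $\tau^m_e/s_m$. Both are full.

\emph{Holding.} The regulators supply cell $(m,a_m,l)$ with filler at rate $1-c_l(\tau^m)/\Delta_m$. The release covers the shortfall, and it arrives early enough. So the cell can be full throughout $I_m$ while serving only filler. It accumulates $\tau^m_e$ units of content $(m,e,l)$.

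Similarly, $\Gamma_{m-1}$ receives filler at rate $\frac34$ from $R_{m-1}$, and the release covers its shortfall of $\frac14\Delta_m$. It is full throughout $I_m$ while serving only filler, and it holds all the fuel that reaches it.

\emph{Fuel.} Newly arriving fuel is passed along its route at its arrival rate until it reaches $\Gamma_{m-1}$. This uses at most $N\alpha m_f\le\frac12$ of the capacity of any gate. The gate $\Gamma_{m-2}$ uses its remaining capacity to forward its stock in constant proportions. The stock represents at most $4N\Delta_mm_f\le\frac12\Delta_m$ units of work, so it is cleared within $I_m$.

Fuel of type $m$ goes to $R_m$, and all other types go to $\Gamma_{m-1}$. The amount of type $m$ is
\[
\alpha(\Delta_{m-N}+\dots+\Delta_{m-1})\ge4(1+1/N)^{-N-1}\Delta_{m+1}\ge\Delta_{m+1}.
\]
It arrives at a constant rate during an initial part of $I_m$. Hence $R_m$ has the supply needed for its activities, and it retains $\Delta_{m+1}$ units of support.

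Every station that holds fluid is full, and the stocks required for $I_{m+1}$ are in place. So this is a plan. At the start $t_m$ of $I_m$ it holds at least $s_{m-1}$ units of fluid, and $t_m=O(s_{m-1})$ because the chain grows geometrically. Lemma~\ref{lem:plan} gives a solution with $\liminf_m|Q(t_m)|/t_m>0$. Rescaling by $t_m$ and taking a limit gives a nonzero solution starting at zero. By Theorem~\ref{thm:index}, $\kappa>1$.
\end{proof}

\subsubsection{An upper bound for arbitrary solutions}

Suppose that the system is contracting, with valuation $V$ and factor $\theta$. Fix a bounded fluid solution on $(-\infty,0]$. Let $x_{i,e,l}(t)$ be the amount of content $(i,e,l)$, and put
\[
H_{i+1}(t)=\frac1n\sum_{e,l}x_{i,e,l}(t)\,p_e\in\R_+^n .
\]
Its coordinate $l'$ is the work that the content now stored in stage $i$ will bring to each cell $(i+1,a',l')$.

\begin{lemma}\label{lem:stage}
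For every $i$ and $t$ there is a $t_0\le t$ such that $V(H_{i+1}(t))\le\theta V(H_i(t_0))$.
\end{lemma}

\begin{proof}
Write $H=H_i$ and $x_{e,l}=x_{i,e,l}$, and fix a letter $a$ for the moment. Let $W_l$ be the workload present at cell $(i,a,l)$, and put $G_l=W_l+H_l$. Let $u_e$ be the rate at which $R_i$ serves activity $e$, and let $u=\sum_{e\in E_a}u_e$. Let $u'$ be the total rate at which $R_{i-1}$ serves activities. Put
\[
v=1-u+u'.
\]
Thus $v$ bounds both $u'$ and the total rate of the activities outside $E_a$ at $R_i$.

Releasing content in stage $i-1$ does not change $G_l$. The regulator $R_i$ increases $G_l$ at rate $\sum_{e\in E_a}u_e(\frac12-r(c_{e,l}-\frac12))$. The regulator $R_{i-1}$ increases it at rate at most $\frac12(1-u')+2ru'$. Hence, almost everywhere,
\begin{equation}\label{eq:G}
\begin{aligned}
\dot G_l&\le-r\sum_{e\in E_a}u_e\big(c_{e,l}-\tfrac12\big)-\tfrac14v&&\text{if }W_l>0,\\
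\dot G_l&=\dot H_l\le2rv&&\text{if }W_l=0 .
\end{aligned}
\end{equation}
Whenever at least one cell of the letter is nonempty, summing gives
\begin{equation}\label{eq:sumG}
\frac{d}{dt}\sum_lG_l\le-\tfrac14ru-\tfrac18v\le-\tfrac14r .
\end{equation}
Since the solution is bounded, each letter has a last time, at or before $t$, at which all its cells in stage $i$ were empty. Choose $a$ to be a letter for which this time is earliest, and call the time $t_0$. Define
\[
\tau_e(s)=r\int_{t_0}^su_e\quad(e\in E_a),\qquad w(s)=\int_{t_0}^sv,
\]
and write $\tau=\tau(t)$ and $w=w(t)$.

\emph{The decrease of $H$.} We have $G(t_0)=H(t_0)$ and $H\le G$. So~\eqref{eq:sumG} gives, for $s\in[t_0,t]$,
\[
|H(s)|\le|H(t_0)|-\tfrac14|\tau(s)|-\tfrac18w(s).
\]
The difference $H(s)-H(t_0)$ is the contribution of new content minus that of released content. The first is at most $2rw(s)$ in every coordinate. The second is a nonnegative combination of the vectors $p_e$, so each of its coordinates is at least $1/(2n)$ times its norm. Its norm is at least $\frac14|\tau(s)|+\frac18w(s)$. Therefore
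\begin{equation}\label{eq:drop}
H_l(s)\le H_l(t_0)-\frac{|\tau(s)|}{8n}-\frac{w(s)}{32n}\qquad\text{for every }l.
\end{equation}

\emph{Inputs.} Let $\sigma_l\in[t_0,t]$ be the last time at which cell $(i,a,l)$ was empty. Put $\tau^l=\tau-\tau(\sigma_l)$, so that $x_{e,l}(t)\le\tau^l_e$ for $e\in E_a$. Define
\[
f_l=|\tau(\sigma_l)|,\qquad z_l=\sum_{e\in E_a}\big(\tau^l_e-x_{e,l}(t)\big).
\]
These are the amounts of content that the cell released before and after $\sigma_l$. Integrate~\eqref{eq:G} from $\sigma_l$ to $t$, using $G_l(\sigma_l)=H_l(\sigma_l)$ and $G_l(t)\ge\frac12\sum_{e\in E_a}x_{e,l}(t)$. This gives
\[
c_l(\tau^l)\le H_l(\sigma_l)+\tfrac12z_l-\tfrac14\big(w-w(\sigma_l)\big).
\]
Add $c_l(\tau(\sigma_l))\le(1+\eta)f_l$ and use~\eqref{eq:drop}, noting that $1/(8n)=5\eta$. We obtain
\[
c_l(\tau)+\frac{w}{32n}\le H_l(t_0)+(1-4\eta)f_l+\tfrac12z_l .
\]
By~\eqref{eq:val},
\begin{equation}\label{eq:in}
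V(c(\tau))+\frac{(1-\eta)w}{32n}\le V(H(t_0))+(1+\eta)\big((1-4\eta)\bar f+\tfrac12\bar z\big).
\end{equation}

\emph{Outputs.} By the choice of $a$, all content of other letters present at time $t$ was created after $t_0$. It contributes at most $2rw$ to each coordinate of $H_{i+1}(t)$. For the letter $a$, the differences $\tau_e-x_{e,l}(t)$ are nonnegative, and their sum over $e$ is $f_l+z_l$. Hence
\[
H_{i+1}(t)+(1-\eta)(\bar f+\bar z)\one\le p(\tau)+2rw\one .
\]
By~\eqref{eq:val} and contraction,
\begin{equation}\label{eq:out}
V(H_{i+1}(t))+(1-\eta)^2(\bar f+\bar z)\le\theta V(c(\tau))+2r(1+\eta)w .
\end{equation}
Multiply~\eqref{eq:in} by $\theta\in[1/2,1)$ and add~\eqref{eq:out}. The terms in $\bar f$, $\bar z$ and $w$ can all be dropped, because
\[
(1+\eta)(1-4\eta)\le(1-\eta)^2,\qquad \frac{1+\eta}2\le(1-\eta)^2,\qquad 2r(1+\eta)\le\frac{1-\eta}{64n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}(b) and (c)]
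Let the load be below one, so that $\alpha<1$. For (b) we show that every bounded solution on $(-\infty,0]$ vanishes. This also gives weak stability, since a solution starting at zero can be extended into the past by the constant zero solution. Lemma~\ref{lem:past} then gives stability.

By Lemma~\ref{lem:stage}, the finite number $\sup_{i,t}V(H_i(t))$ is at most $\theta$ times itself, so it is zero. Thus no content is ever stored. By~\eqref{eq:sumG} the cells are always empty, since $\sum_lG_l$ would have to decrease from zero.

Let $\Phi$ be the supremum over time of the total amount of fuel at the gates. For a given gate, add to its workload the work it will receive from the fuel now at earlier gates. The regulator of its stage increases this sum at rate at most $\frac34$, and new fuel increases it at rate $N\alpha m_f\le\frac18$. So the sum decreases at rate at least $\frac18$ while the gate is nonempty. At the start of a busy period it is at most $m_f\Phi$. Busy periods therefore last at most $8m_f\Phi$.

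It follows that fuel passes all $N$ gates within time $8Nm_f\Phi$. Hence
\[
\Phi\le N\alpha\cdot8Nm_f\Phi\le\Phi/2,
\]
so $\Phi=0$ and the gates are always empty. Each regulator now has a constant input with load below one. Its workload is bounded on $(-\infty,0]$, so it is zero. This proves (b).

For (c), suppose that $\kappa>1$ at some load below one. This is an open condition, so it persists when all outputs $p_e$ are multiplied by a rational number slightly below one. The modified system is contracting and the load is unchanged, which contradicts (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap} and Corollary~\ref{cor:flat}}\label{sec:pfgap}

(a) Fix a universal Turing machine and apply Proposition~\ref{prop:growth}(a) to its inputs. Then $n$, $|\mathcal A|$ and $|E|$ are absolute constants. Given $J$, take $N=\lfloor J/(n|\mathcal A|+2)\rfloor$. For a suitable absolute constant $C$ and all $J>C$, we have $N\ge4$ and $4(|E|+1)/N\le C/J$. By Proposition~\ref{prop:ring}, the network is $(C/J)$-fragile if the machine halts on the input, and weakly safe otherwise. A separating algorithm would decide the halting problem.

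(b) Suppose that a separating algorithm exists. Given machines $M$ and $H$, form the growth system of Proposition~\ref{prop:growth}(b), with blank input for $M$. Since $J\eps_J\to\infty$, we can compute an $N\ge4$ such that $4(|E|+1)/N\le\eps_J$ for $J=N(n|\mathcal A|+2)$. Let $\cN(M,H)$ be the resulting network, with $\alpha=1$.

By Kleene's recursion theorem~\cite{Rogers}, we can compute from $H$ a machine $M$ that does the following. It constructs $\cN(M,H)$, runs the separating algorithm on it, and halts if and only if the answer is yes.

If the answer is yes, then $M$ halts. In this case $H$ is not immortal, for otherwise $\cN(M,H)$ would be $\eps_J$-fragile. If the answer is no, then $M$ does not halt. In this case $H$ is immortal, for otherwise $\cN(M,H)$ would be safe. So we can decide immortality, contrary to Hooper's theorem. \qed

\medskip
For Corollary~\ref{cor:flat}, take $n=1$ and a single activity with $c_e=p_e=1$. This system is non-expanding, so its network, which has $3N$ stations, is weakly safe. The plan in the proof of Proposition~\ref{prop:ring}(a) also applies to the constant chain. At load $8/N$ it holds fluid at arbitrarily late times. So the fluid model is not stable at this load or any larger one, and Theorem~\ref{thm:index} gives $\kappa=1$ on $[8/N,1)$. \qed

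\section{Conclusions and Further Work}

With any number of stations, global stability is governed by a computable index, while the critical load admits no approximation of better order than the elementary one. Several questions remain.

Theorem~\ref{thm:index} does not decide positive recurrence when $\kappa=1$, and it gives no bound on the time needed to compute $\kappa$. Exponential distributions enter the instability proof through seeding and through restarts at stopping times. It would be useful to know the weakest distributional assumptions under which Theorem~\ref{thm:index}(c) holds.

The networks in Theorem~\ref{thm:gap} use probabilistic routing and exactly balanced service times, and the constant $C$ is large. We do not know whether the theorem holds for multitype networks, or whether the critical load of a three-station network can be approximated to arbitrary accuracy.

\appendix
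\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Normalize $T(0)=0$. The function $Y(t)=x+\alpha t-BT(t)-q(t)$ is nonnegative and nondecreasing. It records the initial surplus and the discarded fluid, which we serve with the capacity that $T$ leaves unused. For $n\ge1$ and $k\in j$, solve
\[
\dot T^n_k=\Big(1-\sum_{l\in j}\dot T_l\Big)\frac{q^n_k}{n^{-1}+\sum_{l\in j}q^n_l},\qquad q^n=(Y-BT^n)^+,\qquad T^n(0)=0 .
\]
The right side is bounded, measurable in time and Lipschitz in $T^n$, so a solution exists. The vector $Y-BT^n$ stays nonnegative, because a coordinate decreases only through its own service, which stops at zero.

Along a subsequence, $T^n$ converges locally uniformly to some $\tilde T$. Then $q^n\to\tilde q=Y-B\tilde T\ge0$. At times when station $j$ holds a positive amount of $\tilde q$, the rate $\sum_{k\in j}\dot T^n_k$ converges to the unused capacity of that station. By dominated convergence, $T+\tilde T$ makes the station full at almost all such times. It also does so when the station holds a positive amount of $q$. Hence $(q+\tilde q,\,T+\tilde T)$ is the required solution.
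\end{proof}

\end{document}
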